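\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{reminder}[theorem]{Notation and Reminder}
\newtheorem{construction}[theorem]{Construction and Examples}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title[Varieties of low degree and projected scrolls]{The regularity of varieties of low degree and of surfaces of maximal sectional regularity}
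\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Eisenbud--Goto inequality, in characteristic zero, for every non-degenerate irreducible projective variety of codimension $c$ and degree $c+3$. The dimension and the singularities are arbitrary. We also show that a surface $X\subset\PP^r$ of degree $d$ and maximal sectional regularity, whose extremal variety $\FF(X)$ is a plane, has index of normality at most $d-2r+4$ and satisfies $\reg(X\cup\FF(X))\le\max\{3,d-2r+7\}$. Both bounds are sharp. They answer the two questions with which Brodmann, Lee, Park and Schenzel concluded their study of these surfaces.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X\subset\PP^r$ be a non-degenerate irreducible projective variety of degree $d$ and codimension $c$ over an algebraically closed field $K$. Eisenbud and Goto \cite{EG} conjectured that its Castelnuovo--Mumford regularity satisfies
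\begin{equation}\label{EG}
\reg(X)\le d-c+1.
\end{equation}
This holds for curves \cite{GLP} and for smooth complex surfaces \cite{L}. McCullough and Peeva \cite{MP} showed that it fails for singular varieties. Further counterexamples are due to Choe \cite{Ch} and to Han and Kwak \cite{HK}. The latter found a surface whose degree and regularity are both $11$.

One may still ask for which values of $d-c$ the inequality holds with no hypothesis on the singularities. The case $d=c+1$ is classical (see \cite{EH}). The case $d=c+2$ is covered by the structure theory of Hoa, St\"uckrad and Vogel \cite{HSV}; see also \cite{BS1}. For $d=c+3$, Brodmann and Schenzel \cite{BS2} studied surfaces, and smooth varieties of small $\Delta$-genus were treated by Alzati and Besana \cite{AB}. Our first result settles this degree in general (see Theorem~\ref{low}).

\begin{theorem}\label{A}
Let $K$ have characteristic $0$, and let $X\subset\PP^r$ be a non-degenerate irreducible variety of codimension $c\ge2$ and degree $c+3$. Then $\reg(X)\le4$. If equality holds, then $X$ is the projection of a rational normal scroll from a line.
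\end{theorem}

The principal case is that of a projected scroll. Brodmann, Lee, Park and Schenzel \cite[Corollary 3.6]{BLPS} proved \eqref{EG} for such varieties when the non-normal locus is finite. They used that the cokernel of the normalization map has a linear presentation. We compute this presentation from a vector bundle on $\PP^1$. When the center of projection is a line, its shape makes the finiteness hypothesis unnecessary.

A twisted form of the same presentation applies to the main objects of \cite{BLPS}. Let $5\le r<d$. A surface $X\subset\PP^r$ of degree $d$ has \emph{maximal sectional regularity} if its general hyperplane section has regularity $d-r+3$. Such a section has a unique $(d-r+3)$-secant line, and these lines sweep out the \emph{extremal variety} $\FF(X)$. By \cite[Theorem 1.2]{BLPS}, this variety is a plane, except for one family of surfaces in $\PP^5$. In the planar case, the description of the syzygies given in \cite[Theorem 1.5]{BLPS} depends on an inequality which was left open, namely $N(X)\le d-r$, where
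$$N(X):=\sup\{j\in\mathbb Z\mid H^1(\PP^r,\cJ_X(j))\ne0\}$$
is the \emph{index of normality}. The question is raised again in \cite{BLPS2}. We find the optimal bound (see Theorem~\ref{plane} and Construction and Examples~\ref{sharp}).

\begin{theorem}\label{B}
Let $5\le r<d$, and let $X\subset\PP^r$ be a surface of degree $d$ and maximal sectional regularity such that $\FF(X)$ is a plane. The following statements hold in every characteristic.
\begin{itemize}
\item[\rm(a)] $\reg(X\cup\FF(X))\le\max\{3,d-2r+7\}$. The bound is attained for all $d\ge2r-3$.
\item[\rm(b)] If $d\le2r-3$, then $N(X)=-\infty$. If $d\ge2r-2$, then $N(X)\le d-2r+4$, and the bound is attained.
\end{itemize}
\end{theorem}

It follows that \cite[Problem 1.6]{BLPS} has an affirmative answer, and so does question (Q) at the end of that paper (see Corollary~\ref{answer}).

Our results do not decide \eqref{EG} for smooth varieties in general. Nor do they locate the least value of $d-c$ at which it fails for singular varieties.

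\section{Projections of Rational Normal Scrolls}

\noindent In this section $K$ has arbitrary characteristic. We first fix our notation.

\begin{reminder}\label{not}
(A) Let $S=\Sym(W)$ be the coordinate ring of $\PP^r$. For $X\subset\PP^r$ as above, let $I\subset S$ be its ideal and put $A:=S/I$. We write $H^i(M)$ for the local cohomology of a graded $S$-module $M$ with respect to $S_+$. Thus $\reg(X)=\reg(A)+1$, and $N(X)$ is the top degree of $H^1(A)$.

(B) We use the following case of \cite[Corollary 2.4]{ChFN}. \emph{If a graded module $M$ over a polynomial ring is generated by $\tau$ elements of degree $k$, is related in degree $k+1$, and has dimension at most $1$, then $\reg(M)\le k+\tau-1$.}

(C) Let $\cE$ be a globally generated vector bundle of rank $n$ and degree $d>0$ on $\PP^1=\operatorname{Proj}K[s,t]$. Then
$$B:=\bigoplus_{j\ge0}H^0(\Sym^j\cE)$$
is the coordinate ring of a possibly singular rational normal scroll of dimension $n$ and degree $d$. It is Cohen--Macaulay with $\reg(B)\le1$. An outer projection $X\subset\PP^r$ of the scroll is given by a subspace $W\subset H^0(\cE)$ which generates $\cE$, and then $A=K[W]\subset B$. We always assume that the projection is birational onto $X$. For $a\ge0$ we define graded $S$-modules
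$$B^a:=\bigoplus_{j\ge0}H^0\big((\Sym^j\cE)(a)\big),\qquad Q^a:=B^a\big/\big(H^0(\cO(a))\cdot A\big).$$
In particular $Q^0=B/A$.
\end{reminder}

The use of kernel bundles in the next statement goes back to \cite{GLP}; for scrolls, compare \cite{NP}.

\begin{proposition}\label{pres}
Let $0\to\cK\to\cF\to\cE\to0$ be an exact sequence of vector bundles on $\PP^1$. Assume that $\cF$ is globally generated and that $H^0(\cF)$ maps isomorphically onto $W$. For a vector bundle $\cG$, consider the graded $S$-module
$$T(\cG):=\bigoplus_{j\ge0}H^1(\cG\otimes\Sym^j\cF).$$
Then the following statements hold for all $a\ge0$.
\begin{itemize}
\item[\rm(a)] The Koszul differential induces an exact sequence
$$T\big((\textstyle\bigwedge^2\cK)(a)\big)(-2)\longrightarrow T\big(\cK(a)\big)(-1)\longrightarrow Q^a\longrightarrow0.$$
\item[\rm(b)] $Q^a$ is generated by $h^1(\cK(a))$ elements of degree $1$ and is related in degree $2$.
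\end{itemize}
\end{proposition}

\begin{proof}
(a): The bundle $\cF$ is a sum of line bundles of non-negative degree. Hence $H^1((\Sym^j\cF)(a))=0$, and the map
$$S_j\otimes H^0(\cO(a))\longrightarrow H^0\big((\Sym^j\cF)(a)\big)$$
is onto. If $\mathcal Z_j$ denotes the kernel of $\Sym^j\cF\to\Sym^j\cE$, we get $Q^a_j\cong H^1(\mathcal Z_j(a))$. As $\cK$ is a subbundle of $\cF$, the Koszul complex gives an exact sequence
$$\textstyle\bigwedge^2\cK\otimes\Sym^{j-2}\cF\longrightarrow\cK\otimes\Sym^{j-1}\cF\longrightarrow\mathcal Z_j\longrightarrow0.$$
Twist it by $\cO(a)$ and apply $H^1$, which is right exact on $\PP^1$. All the maps commute with multiplication by $W$, so the claim follows.

(b): Let $\mathcal M$ be the kernel of $W\otimes\cO\to\cF$. There are exact sequences $\mathcal M\otimes S_{j-1}\to\cO\otimes S_j\to\Sym^j\cF\to0$. By right exactness they give a presentation
$$H^1(\cG\otimes\mathcal M)\otimes S(-1)\longrightarrow H^1(\cG)\otimes S\longrightarrow T(\cG)\longrightarrow0.$$
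So each $T(\cG)$ is generated by $h^1(\cG)$ elements of degree $0$ and is related in degree $1$. Now apply statement (a).
\end{proof}

\begin{lemma}\label{matrix}
Let $R$ be a polynomial ring over $K$, and let $M$ be the cokernel of a graded map $\varphi:R(-1)^3\to R^2$. Then $\reg(M)\le1$.
\end{lemma}

\begin{proof}
If $\varphi$ has rank $2$, its kernel is generated by the vector of signed $2$-minors, divided by their greatest common divisor. So $M$ has a free resolution $0\to R(-k)\to R(-1)^3\to R^2$ with $k\le3$.

If $\varphi$ has rank $1$, it is the product of a column and a row, one of which is constant and the other linear. If the column is constant, then $M\cong R\oplus R/J$ with $J$ generated by linear forms. If the row is constant, then $M$ has a resolution $0\to R(-1)\to R^2$. In these cases, and if $\varphi=0$, we have $\reg(M)=0$.
\end{proof}

We can now treat all projections from a line.

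\begin{theorem}\label{line}
Let $X$ be as in Notation and Reminder~\ref{not} (C), of codimension $c\ge1$ and degree $c+3$. Then $\reg(X)\le4$.
\end{theorem}

\begin{proof}
Put $Q:=B/A$. As $\reg(A)\le\max\{\reg(B),\reg(Q)+1\}$, it suffices to show that $\reg(Q)\le2$.

Apply Proposition~\ref{pres} with $\cF=W\otimes\cO$ and $a=0$. The bundle $\cK$ has rank $c+1$, degree $-(c+3)$ and no non-zero sections. Hence
$$\cK=\bigoplus_{i=0}^c\cO(-m_i),\qquad m_0\ge\dots\ge m_c\ge1,\qquad\sum_{i=0}^c(m_i-1)=2.$$
The inclusion of the $i$-th summand in $W\otimes\cO$ is given by an element $g_i\in W\otimes K[s,t]_{m_i}$. The module $Q$ is the cokernel of the map
$$\bigoplus_{i<j}H^1(\cO(-m_i-m_j))\otimes S(-2)\longrightarrow\bigoplus_iH^1(\cO(-m_i))\otimes S(-1)$$
which, up to sign, sends an element $\xi$ of the summand $(i,j)$ to $g_j\xi$ in the $i$-th summand and to $-g_i\xi$ in the $j$-th. If $m_j=1$, the $j$-th summand of the target is zero, and we write $g_j=u_js+v_jt$. Let $W'\subset W$ be the span of all these $u_j$ and $v_j$. There are two cases.

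Assume first that $(m_0,\dots,m_c)=(2,2,1,\dots,1)$. Then $Q$ has two generators $e_0,e_1$, one in each non-zero summand. A pair $(i,j)$ with $i\le1<j$ contributes exactly the relations $u_je_i=v_je_i=0$. The pair $(0,1)$ contributes $h^1(\cO(-4))=3$ relations. So $Q(1)$ is the cokernel of a $2\times3$ matrix of linear forms over the polynomial ring $S/W'S$. Lemma~\ref{matrix} gives $\reg(Q)\le2$.

Assume now that $(m_0,\dots,m_c)=(3,1,\dots,1)$. All relations come from the maps
$$g_j:H^1(\cO(-4))\otimes S(-2)\longrightarrow H^1(\cO(-3))\otimes S(-1),\qquad j\ge1.$$
They involve only variables from $W'$. Thus $Q=Q'\otimes_RS$, where $R:=\Sym(W')$ and $Q'$ is the $R$-module with the same presentation. At any non-zero point of $(W')^*$, some $g_j$ becomes a non-zero linear form in $s,t$. Multiplication by this form maps $H^1(\cO(-4))$ onto $H^1(\cO(-3))$. So $Q'$ has finite length, and Notation and Reminder~\ref{not} (B) gives $\reg(Q)=\reg(Q')\le2$.
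\end{proof}

\section{Varieties of Degree Codimension Plus Three}

\noindent In this section $K$ has characteristic $0$. We prove Theorem~\ref{A} by distinguishing cases according to the geometric genus of a general curve section. Genus one requires the following auxiliary result.

\begin{lemma}\label{ell}
Let $C$ be an elliptic curve and $H$ a divisor of degree $c+3$ on $C$, where $c\ge2$. Let $W_C\subset H^0(C,H)$ be a base point free subspace of codimension $1$. Put $S':=\Sym(W_C)$ and $B_C:=\bigoplus_jH^0(C,jH)$, and let $A_C$ be the image of $S'$ in $B_C$.
\begin{itemize}
\item[\rm(a)] The $S'$-module $B_C$ has regularity $2$. It is generated by $1$ and one element of degree $1$, and it is related in degree $2$.
\item[\rm(b)] $B_C/A_C\cong(S'/J)(-1)$ with $J$ generated by linear forms, and $\reg(A_C)\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
The module $B_C$ is Cohen--Macaulay of codimension $c$ and regularity $2$. It is isomorphic to its canonical module, because $\omega_C\cong\cO_C$. Therefore
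$$\Tor_i^{S'}(K,B_C)_j\cong\big(\Tor^{S'}_{c-i}(K,B_C)_{c+2-j}\big)^*.$$
As $(B_C)_0=K$ and $W_C$ injects into $(B_C)_1$, we have $\Tor_i^{S'}(K,B_C)_i=0$ for $i\ge1$. Taking $i=c$ and $i=c-1$, we see that $B_C$ has no minimal generator of degree $2$ and no minimal relation of degree $3$. This proves (a). Factoring out the generator $1$ gives the description of $B_C/A_C$, and the bound on $\reg(A_C)$ follows.
\end{proof}

\begin{theorem}\label{low}
Let $X\subset\PP^r$ be a non-degenerate irreducible variety of codimension $c\ge2$ and degree $d=c+3$. Either $\reg(X)\le3$, or $X$ is a birational outer projection of a rational normal scroll from a line. In both cases $\reg(X)\le4$.
\end{theorem}

\begin{proof}
Put $n:=\dim X$. Let $Y\to X$ be the normalization and let $Z\to Y$ be a resolution of singularities. We write $H$ for the hyperplane class and for its pullbacks. Choose $n-1$ general linear forms. For $1\le k\le n$, let $X_k$, $Y_k$ and $Z_k$ be the zero schemes of the first $n-k$ of them.

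By Bertini's theorems, $X_k$ is integral and non-degenerate in $\PP^{c+k}$, the variety $Y_k$ is its normalization, and $Z_k$ is a resolution of $Y_k$. The Leray spectral sequence gives inclusions
\begin{equation}\label{leray}
H^1(Y_k,jH)\subset H^1(Z_k,jH)\qquad(j\in\mathbb Z).
\end{equation}
As $H$ is nef and big, the Kawamata--Viehweg theorem gives
\begin{equation}\label{kv}
H^i(Z_k,jH)=0\qquad(i<k,\ j<0).
\end{equation}

Let $g$ be the genus of $C:=Y_1=Z_1$. The image $W_C$ of $W$ in $H^0(C,H)$ has dimension $c+2$. If $H|_C$ were special, Clifford's theorem would give $2(c+1)\le c+3$, which is false. So $c+2\le h^0(C,H)=c+4-g$, and $g\le2$.

\smallskip
\emph{Case 1: $g=0$.} By \cite[Theorem 3.3]{BLPS}, a variety with rational general curve section is a birational outer projection of a variety of minimal degree in $\PP^{d+n-1}$. Here $d+n-1=r+2$. As $d\ge5$, the variety of minimal degree is a rational normal scroll (see \cite{EH}). So Theorem~\ref{line} applies.

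\smallskip
\emph{Case 2: $g=2$.} Now $W_C=H^0(C,H)$ and $d\ge2g+1$. So $X_1$ is smooth, projectively normal and non-special, whence $\reg(X_1)\le3$.

Suppose that $H^1_*(\cJ_{X_{k-1}})=0$. Then the linear form defining $X_{k-1}$ acts surjectively on $H^1_*(\cJ_{X_k})$. This module vanishes in negative degrees, so it is zero. By induction, the coordinate ring of $X_1$ is the quotient of $A$ by a regular sequence of linear forms. Thus $\reg(X)=\reg(X_1)\le3$.

\smallskip
From now on let $g=1$. If $n=1$, Lemma~\ref{ell} gives $\reg(X)\le3$. So let $n\ge2$. By \eqref{kv}, the restriction $H^1(\cO_{Z_k})\to H^1(\cO_{Z_{k-1}})$ is bijective for $k\ge3$ and injective for $k=2$. Hence $q:=h^1(\cO_Z)\le1$.

\smallskip
\emph{Case 3: $g=1$ and $q=0$.} We claim that $H^1(Y_k,jH)=0$ for all $k\ge2$ and all $j$. For $j\le0$ this follows from \eqref{leray}, \eqref{kv} and $q=0$. For $j>0$ it follows by induction on $k$ and $j$ from the exact sequences
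$$H^1(Y_k,(j-1)H)\longrightarrow H^1(Y_k,jH)\longrightarrow H^1(Y_{k-1},jH),$$
since $H^1(C,jH)=0$ for $j>0$.

By the claim, $B_C$ is the quotient of $B:=\bigoplus_jH^0(Y,jH)$ by a regular sequence of linear forms. So the graded Betti numbers of $B$ over $S$ are those of $B_C$ over $S'$. By Lemma~\ref{ell} (a), we have $\reg(B)=2$ and $B/A\cong(S/J)(-1)$ with $J$ generated by linear forms. Thus $\reg(A)\le2$.

\smallskip
\emph{Case 4: $g=1$ and $q=1$.} The Albanese map $Z\to E$ onto an elliptic curve has connected fibers. Its restriction $C\to E$ is non-constant, because $H^1(\cO_Z)$ injects into $H^1(\cO_C)$. Hence it is \'etale.

We show that $C\to E$ is an isomorphism. The variety $Z\times_EC$ is smooth and connected, and the pullback of $H$ to it is nef and big. By Kawamata--Viehweg vanishing, its successive smooth sections $Z_k\times_EC$ are connected for all $k\ge1$. For $k=1$ this says that $C\times_EC$ is connected, so $C\to E$ has degree $1$.

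It follows that a general fiber of $Z\to E$ has $H$-degree $1$, and so maps birationally onto an $(n-1)$-plane. These planes define a morphism from $E$ to a Grassmannian, that is, a quotient bundle $W\otimes\cO_E\to\cE$ of rank $n$. The morphism $\PP(\cE)\to X$ is birational. So $\deg\cE=d$, and $A$ is the subalgebra of $\bigoplus_jH^0(\Sym^j\cE)$ generated by $W\subset H^0(\cE)$.

As $\cE$ is globally generated, every non-zero map $\cE\to\cO_E$ splits. Write $\cE=\cO_E^{\,v}\oplus\cE'$ with $\operatorname{Hom}(\cE',\cO_E)=0$. Then $h^1(\cE')=0$ and $h^0(\cE')=d$. The space $W$ maps onto $H^0(\cO_E^{\,v})$. Let $W'$ be the kernel and $W_0$ a complement of it. Then
$$\cE=(W_0\otimes\cO_E)\oplus\cE',\qquad W=W_0\oplus W',\qquad W'\subset H^0(\cE').$$
Hence $A$ is a polynomial ring over $K[W']$. Passing to the base of this cone preserves degree, codimension and regularity, so we may assume that $v=0$. Then
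$$n+c+1=\dim W\le h^0(\cE)=c+3,$$
and so $n\le2$. Curves have been treated already. Thus we may assume that $n=2$ and $W=H^0(\cE)$.

Put $P:=\PP(\cE)$, $B:=\bigoplus_jH^0(P,jH)$ and $Q:=B/A$. Let $\ell\in W$ be general, with zero scheme $C\subset P$. We have $H^1(P,H)=H^1(\cE)=0$. As in Case 3, this implies $H^1(P,jH)=0$ for all $j\ge1$. Therefore the subring $B/\ell B$ of $B_C$ agrees with $B_C$ in degrees $\ge2$. It agrees with $A_C$ in degrees $\le1$, so
$$Q/\ell Q\cong(B_C/A_C)_{\ge2}.$$
As $C\to X_1$ is birational, $B_C/A_C$ has dimension at most $1$. By Lemma~\ref{ell} (b), the module $Q/\ell Q$ is therefore zero or isomorphic to $K[x](-2)$.

In the first case $Q=0$. In the second, $Q$ is a quotient of $K[x,y](-2)$. It has dimension $2$ because $\ell$ is general, so $Q\cong K[x,y](-2)$. In both cases $H^0(Q)=0$. As $H^1(B)=0$, we get $H^1(A)=0$. So $A/\ell A=A_C$, and $\reg(A)=\reg(A_C)\le2$.
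\end{proof}

\section{Planar Extremal Varieties}

\noindent The characteristic is again arbitrary. Throughout this section $5\le r<d$, and $X\subset\PP^r$ is a surface of degree $d$ and maximal sectional regularity whose extremal variety is a plane $\FF$. Let $L\subset S$ be the ideal of $\FF$, and put
$$Y:=X\cup\FF,\qquad a:=r-3,\qquad b:=d-r+3.$$

\begin{reminder}\label{facts}
(A) We need the following facts from \cite[Theorems 1.2, 1.3, 4.3 and 6.3]{BLPS}.
\begin{itemize}
\item[\rm(1)] $\reg(X)=b$, and the scheme $X\cap\FF$ is defined in $\FF$ by one form $h$ of degree $b$.
\item[\rm(2)] $X$ is an outer projection of a rational normal surface scroll, and the projection is an isomorphism outside a finite set.
\item[\rm(3)] If $X$ is not a cone, the scroll is smooth. The preimage of $\FF$ on it is a divisor of class $H-aF$, where $H$ is the hyperplane class and $F$ is a ruling.
\end{itemize}
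If $X$ is a cone, its base is a smooth rational curve with a $b$-secant line, and $\FF$ is spanned by that line and the vertex. Statements (1) and (2) are immediate in this case.

(B) Use (2) to write $X$ as in Notation and Reminder~\ref{not} (C). There is a non-zero map $\sigma:\cO(a)\to\cE$ such that
$$L_1=\sigma\cdot H^0(\cO(a)).$$
If $X$ is not a cone, let $\sigma$ define the divisor in (3). If $X$ is a cone, then $\cE=\cO\oplus\cO(d)$, and we let $\sigma:\cO(a)\to\cO(d)$ define the divisor cut out by the secant line. In either case the left hand side is contained in the right hand side, and both have dimension $r-2$.

Choose a complement $V$ of $L_1$ in $W$, so that $\dim V=3$. Put $\cF:=(V\otimes\cO)\oplus\cO(a)$. The kernel $\cK$ of the surjection $\cF\to\cE$ has rank $2$, degree $-b$ and no non-zero sections. Thus
$$\cK=\cO(-m_1)\oplus\cO(-m_2),\qquad1\le m_1\le m_2,\qquad m_1+m_2=b.$$
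Let $g_1\in H^0(\cF(m_1))$ define the first summand.

(C) By (1), the ideal $I$ is generated in degrees $\le b$ and is contained in $(L,h)$, but not in $L$. Therefore $I+L=(L,h)$.
\end{reminder}

The next lemma reduces both parts of Theorem~\ref{B} to the study of the module
$$M:=LB/LA.$$

\begin{lemma}\label{compare}
The following statements hold.
\begin{itemize}
\item[\rm(a)] $M\cong Q^a(-1)$ and $\dim M\le1$.
\item[\rm(b)] $H^1(A)\cong H^0(M)$.
\item[\rm(c)] $\reg(M)+2\le\reg(Y)\le\max\{3,\reg(M)+2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): We have $B^a=H^0(\cO(a))\cdot B$. So multiplication by $\sigma$ gives an isomorphism $B^a(-1)\cong LB$, which carries $H^0(\cO(a))\cdot A$ onto $LA$. Moreover $M$ is a quotient of $L_1\otimes(B/A)(-1)$, which has dimension at most $1$ by fact (2).

(b) and (c): We first show that $B^a$ is Cohen--Macaulay of dimension $3$ with $\reg(B^a)\le1$. Note that $0\le a<d$.

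If the scroll is smooth, push the line bundles $\cO(jH+aF)$ forward to $\PP^1$. For $j\ge-1$ they have no higher cohomology. For $j\le-2$ the only non-zero direct image is the first one. It equals $(\Sym^{-j-2}\cE)^*(a-d)$, and so has no sections. Hence $H^1(\cO(jH+aF))=0$ for all $j$, and $H^2(\cO(jH+aF))=0$ for $j\ge-1$, as required.

If $X$ is a cone, then $B^a$ arises by adjoining one variable to the module $\bigoplus_{j\in\mathbb Z}H^0(\cO(jd+a))$. The latter is Cohen--Macaulay of dimension $2$ and has regularity at most $1$.

The sequence $0\to LA\to LB\to M\to0$ now gives
$$H^1(LA)\cong H^0(M),\qquad H^2(LA)\cong H^1(M),\qquad H^3(LA)_j=0\ \text{ for }j\ge0.$$
By Notation and Reminder~\ref{facts} (C) we also have exact sequences
$$0\to LA\to A\to S/(L,h)\to0,\qquad0\to LA\to S/(I\cap L)\to S/L\to0.$$
As $S/(L,h)$ has depth $2$, the first sequence gives (b). As $S/L$ is a polynomial ring in three variables, the second gives (c).
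\end{proof}

\begin{theorem}\label{plane}
We have
$$\reg(Y)\le\max\{3,d-2r+7\}\qquad\text{and}\qquad N(X)\le d-2r+4.$$
If $m_1=1$ or $d\le2r-3$, then $N(X)=-\infty$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pres} (b) and Lemma~\ref{compare} (a), the module $M$ is generated by
$$\tau:=h^1(\cK(a))=\max\{0,m_1-a-1\}+\max\{0,m_2-a-1\}$$
elements of degree $2$, is related in degree $3$, and has dimension at most $1$. If $\tau=0$, then $M=0$ and all claims follow from Lemma~\ref{compare}. So let $\tau>0$. Then $m_2>a+1$. As $b-a-1=d-2r+5$, we get
$$\tau=d-2r+5-\min\{m_1,a+1\}.$$
Notation and Reminder~\ref{not} (B) gives $\reg(M)\le\tau+1$. Hence $\reg(Y)\le\tau+3\le d-2r+7$ by Lemma~\ref{compare} (c).

If $m_1\ge2$, then $0<\tau\le d-2r+3$. So $d\ge2r-2$, and Lemma~\ref{compare} (b) gives $N(X)\le\tau+1\le d-2r+4$.

It remains to show that $H^0(M)=0$ if $m_1=1$. Whenever $m_1\le a+1$, we have $T(\cO(a-m_1))=0$. Proposition~\ref{pres} (a) then becomes
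\begin{equation}\label{gone}
M\cong\Coker\Big(g_1:T\big(\cO(a-b)\big)(-3)\longrightarrow T\big(\cO(a-m_2)\big)(-2)\Big).
\end{equation}
If $m_1=1$, the component of $g_1$ in $V\otimes K[s,t]_1$ lies in $V'\otimes K[s,t]_1$ for some two-dimensional subspace $V'\subset V$. Write $V=V'\oplus Kx$. The two modules in \eqref{gone} arise by adjoining the variable $x$ to the corresponding modules for $(V'\otimes\cO)\oplus\cO(a)$, and $g_1$ does not involve $x$. So $M=M'\otimes_KK[x]$ for some module $M'$. In particular $x$ is a non-zero divisor on $M$.
\end{proof}

We can now answer the questions of \cite{BLPS}. As in that paper, $\FF^+(X)$ is the closure of the union of all $(d-r+3)$-secant lines to $X$ which do not lie in $X$, and $\beta_{i,j}(X):=\dim_K\Tor_i^S(K,A)_{i+j}$.

\begin{corollary}\label{answer}
Let $5\le r<d$, and let $X\subset\PP^r$ be any surface of degree $d$ and maximal sectional regularity. Then $\FF^+(X)=\FF(X)$, and the following statements are equivalent.
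\begin{itemize}
\item[\rm(i)] $N(X)\le d-r$.
\item[\rm(ii)] $\beta_{1,d-r+2}(X)=1$.
\item[\rm(iii)] $\FF(X)$ is a plane.
\end{itemize}
If they hold, then for all $i\ge1$ we have $\beta_{i,d-r+2}(X)=\binom{r-2}{i-1}$, and
$$\beta_{i,j}(X)=0\qquad\text{for }\max\{3,d-2r+7\}\le j\le d-r+1.$$
\end{corollary}

\begin{proof}
Suppose that $\FF(X)$ is not a plane. It is shown in \cite[Theorem 1.4 and Section 5]{BLPS} that then $r=5$, $\FF^+(X)=\FF(X)$, $N(X)=d-4$ and $\beta_{1,d-3}(X)=\binom{d-1}2$. So (i) and (ii) both fail.

Suppose that $\FF(X)$ is a plane. Theorem~\ref{plane} gives (i). As $5\le r<d$, it also gives
$$\reg(Y)\le\max\{3,d-2r+7\}\le b-1.$$
By Notation and Reminder~\ref{facts} (C), there is an exact sequence
$$0\longrightarrow I\cap L\longrightarrow I\longrightarrow(S/L)(-b)\longrightarrow0.$$
The last module is resolved by a Koszul complex on $r-2$ linear forms. As $\reg(I\cap L)<b$, the long exact sequence of Tor gives the stated Betti numbers, and in particular (ii). Finally, $Y$ is cut out by forms of degree less than $b$. So every $b$-secant line to $X$ lies in $Y$, and hence in $X$ or in $\FF(X)$.
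\end{proof}

\section{Examples and Problems}

\noindent We first complete the proof of Theorem~\ref{B} by showing that its bounds are attained. The surfaces we use belong to the family considered in \cite[Section 7]{BLPS}.

\begin{construction}\label{sharp}
(A) Let $5\le r<d$, $a=r-3$ and $b=d-r+3$. Let $V=\langle x_0,x_1,x_2\rangle\subset H^0(\cO(b))$ be a base point free net which maps $\PP^1$ birationally onto a plane curve. Put
$$\cE:=\cO(b)\oplus\cO(a),\qquad W:=V\oplus H^0(\cO(a)).$$
This defines a surface $X\subset\PP^r$ of degree $d$ which contains a plane curve of degree $b$. By \cite[Lemma 5.3]{BLPS}, $X$ has maximal sectional regularity and $\FF(X)$ is the plane of this curve. Here $\cK$ is the kernel of $V\otimes\cO\to\cO(b)$. Moreover
$$T(\cG)=\bigoplus_{i\ge0}H^1(\cG(ia))\otimes\Sym(V)(-i),$$
and multiplication by $g_1$ respects this finite direct sum.

(B) Let $d\ge2r-3$ and $(x_0,x_1,x_2)=(s^b,s^{b-1}t,t^b)$. Then $m_1=1$, $g_1=tx_0-sx_1$ and $\tau=d-2r+4\ge1$. We have $M=M'\otimes_KK[x_2]$, and $M'$ has finite length because $\dim M\le1$.

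By \eqref{gone}, the summand $i=0$ of $M'$ is the cokernel of a $\tau\times(\tau+1)$ matrix of linear forms in two variables. Its component of degree $j+2$ has dimension at least $\tau(j+1)-(\tau+1)j=\tau-j$. So $\reg(M)\ge\tau+1$, and Lemma~\ref{compare} (c) gives
$$\reg(Y)=d-2r+7.$$

(C) Let $d\ge2r-2$ and $(x_0,x_1,x_2)=(s^{b-1}t,\,s^b+t^b,\,st^{b-1})$. The point $(0:1:0)$ has two preimages. The map is an immersion at both, with different tangent lines, so it is birational onto its image. We have $m_1=2$, $g_1=s^2x_0-stx_1+t^2x_2$ and $\tau=d-2r+3\ge1$.

The form $g_1$ is non-zero at every point of $\PP^2$. So $M$ has finite length by \eqref{gone}. Its summand $i=0$ is the cokernel of a $\tau\times(\tau+2)$ matrix of linear forms in three variables. In degree $j+2$ this summand has dimension at least
$$\tau\binom{j+2}2-(\tau+2)\binom{j+1}2=(j+1)(\tau-j).$$
Hence $M_{\tau+1}\ne0$, and Lemma~\ref{compare} (b) gives
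$$N(X)=d-2r+4.$$
\end{construction}

By Theorem~\ref{A} and the earlier results, a counterexample to \eqref{EG} in characteristic $0$ has $d-c\ge4$. The surface of degree $11$ in \cite{HK} is a counterexample with $d-c\le9$. We have not been able to close this gap.

\begin{problem}
What is the least value of $d-c$ for which \eqref{EG} fails? In particular, is every non-degenerate irreducible variety of degree $c+4$ $5$-regular?
\end{problem}

\end{document}
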